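\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\ovl}{\overline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Period subgroups]{Period subgroups of square complex groups
and integer points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Integer quaternions give rise to square complexes whose universal cover
is a product of two trees. Rattaggi and Robertson \cite{rr} determined
which maximal abelian subgroups of the fundamental group $\Gamma$ of such
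a complex are the period groups of a plane through the base vertex. This
article gives a short proof of their criterion. We first recall the group.

The construction is due to Mozes \cite[Section 3]{moz} for primes
congruent to $1$ modulo $4$, and to Rattaggi \cite[Chapter 3]{rat} in
general. Fix distinct odd primes $p,l$, and let $q$ stand for either of
them. Write $\bb H(R)$ for the ring of quaternions
$x=x_0+x_1i+x_2j+x_3k$ with coordinates in $R$, and let
$|x|^2=x\ovl x$ be the norm. By Hensel's Lemma and
\cite[Proposition 2.5.3]{dsv} there are $\alpha,\beta\in\bb Z_q$ with
$\alpha^2+\beta^2+1=0$. The map
\[
x\longmapsto
\begin{pmatrix}
x_0+x_1\alpha+x_3\beta & -x_1\beta+x_2+x_3\alpha\\
-x_1\beta-x_2+x_3\alpha & x_0-x_1\alpha-x_3\beta
\end{pmatrix}
\]
is an algebra isomorphism $\bb H(\bb Q_q)\to M_2(\bb Q_q)$
\cite[Proposition 2.5.2]{dsv}, through which quaternions act on
$\bb Q_q^2$. The trace of $x$ is $2x_0$ and its determinant is $|x|^2$.
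Put $\Lambda_q=\bb Z_q^2$. Then
\begin{equation}\label{int}
x\Lambda_q\subseteq\Lambda_q
\quad\Longleftrightarrow\quad x_0,x_1,x_2,x_3\in\bb Z_q\,,
\end{equation}
because $i,j,k$ have integral matrices and the coordinates of $x$ are,
up to sign, half the traces of $x,xi,xj,xk$.

The two isomorphisms together define a homomorphism
\[
\psi:\bb H(\bb Q)-\{0\}\to PGL_2(\bb Q_p)\times PGL_2(\bb Q_l)
\]
with kernel $\bb Q-\{0\}$. The set
\[
\tilde\Gamma=\{x\in\bb H(\bb Z)\,;\ |x|^2=p^rl^s,\ r,s\ge0\,;\
x\equiv 1\text{ or }1+j+k \pmod 2\}
\]
is closed under multiplication and under $x\mapsto\ovl x$, so
$\Gamma=\Gamma_{p,l}=\psi(\tilde\Gamma)$ is a group. Every element of
$\tilde\Gamma$ has odd, and hence nonzero, real part.

Let $T_q$ be the tree of degree $q+1$ whose vertices are the homothety
classes of lattices in $\bb Q_q^2$ \cite[II.1.1]{ser}. The group $\Gamma$
acts on $\Delta=T_p\times T_l$, in which we take the base vertex
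$O=([\Lambda_p],[\Lambda_l])$. The following fact is part of the standing
framework of \cite{rr}. We recall its proof for completeness.

\begin{proposition}[\cite{moz,rat}]\label{regular}
The action of $\Gamma$ on the vertices of $\Delta$ is free and transitive.
\end{proposition}

\begin{proof}
Suppose that $\psi(x)O=O$, where $x\in\tilde\Gamma$ may be taken to have
relatively prime coordinates. Then $x\Lambda_q=\Lambda_q$ for $q=p,l$, by
(\ref{int}). So $|x|^2=1$, and $x=\pm1$ since $x_0\ne0$.

By Jacobi's theorem \cite[Theorem 2.1.8]{lub}, there are $8(q+1)$ integer
quaternions of norm $q$. Each has one coordinate whose parity differs
from that of the other three, so exactly two of its multiples by
$\pm1,\pm i,\pm j,\pm k$ lie in $\tilde\Gamma$. This gives $q+1$ elements
of $\Gamma$, which send $O$ to its $q+1$ neighbours in the direction of
$T_q$. Since $\Delta$ is connected, the action is transitive.
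\end{proof}

The article is organized as follows. Section \ref{seccsa} shows that each
maximal abelian subgroup $\Gamma_0$ of $\Gamma$ is the centralizer of a
primitive pure quaternion $c$, and recovers from this the CSA property
\cite[Proposition 2.6]{rr}. Section \ref{secper} proves the main result
\cite[Proposition 3.6]{rr}: with $n=|c|^2$,
\[
\Gamma_0\text{ is a period subgroup}
\quad\Longleftrightarrow\quad \leg{-n}{p}=\leg{-n}{l}=1\,.
\]
The Legendre symbols say exactly that $c$ is diagonalizable over
$\bb Z_p$ and $\bb Z_l$. Its eigenvectors then define a plane through
$O$, and the $\Gamma_0$-orbits of vertices in that plane are labelled by
distinct integer points on the sphere of radius $\sqrt n$. There are
finitely many such points, so the plane is periodic. The labels also
compute the group of periods, as an example illustrates.

The proof in \cite{rr} passes through a criterion on word lengths, the
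proof of \cite[Proposition 3.15]{moz} and its extension to primes
congruent to $3$ modulo $4$, and general theorems on axes and invariant
apartments. It treats separately the elements whose norm is a power of a
single prime. None of these steps is needed here, and neither is the
theory of class groups or $S$-units of $\bb Q(\sqrt{-n})$.

The ingredients we do use have precedents. Diagonalization over
$\bb Q_q$, and a pigeonhole argument along a strip, occur in one case of
the proof in \cite{rr}. The simplification comes from diagonalizing $c$
over $\bb Z_q$, which serves for both implications, and from counting on
the whole plane at once. The count is an arithmetic form of the classical
argument that centralizers in a cocompact lattice are cocompact in the
ambient centralizers \cite{sel,rua}. Along a line of the plane, the
labels form one of Linnik's trajectories of integer points, described in
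\cite[Section 2]{emv}.

\section{The CSA property}\label{seccsa}

A comparison of real parts, as in \cite[Section 3]{anti}, gives all that
we need about commutation.

\begin{lemma}\label{comm}
Let $x\in\bb H(\bb Q)-\{0\}$ and $y\in\tilde\Gamma$. If
$yxy^{-1}\in\bb Qx$, then $xy=yx$.
\end{lemma}

\begin{proof}
If $yxy^{-1}=\mu x$, then $x^{-1}yx=\mu y$. Taking real parts gives
$y_0=\mu y_0$, so $\mu=1$.
\end{proof}

Let $\gamma=\psi(x)\ne1$, with $x\in\tilde\Gamma$, and write
\begin{equation}\label{x}
x=x_0+zc\,,\qquad c=c_1i+c_2j+c_3k\,,
\end{equation}
where $z\in\bb Z-\{0\}$ and $c_1,c_2,c_3$ are relatively prime integers.
The commutator of two pure quaternions is twice their vector product, so
the rational quaternions commuting with $c$ form the field
$\bb Q+\bb Qc$. Define the abelian group
\[
\Gamma_c=\{\psi(y)\,;\ y\in\tilde\Gamma,\ yc=cy\}\,.
\]
Recall that a group is \emph{CSA} if each maximal abelian subgroup
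$\Gamma_0$ satisfies $g\Gamma_0g^{-1}\cap\Gamma_0=\{1\}$ whenever
$g\notin\Gamma_0$.

\begin{proposition}\label{csa}
The centralizer of $\gamma$ is $\Gamma_c$, which is therefore the only
maximal abelian subgroup containing $\gamma$. The group $\Gamma$ is CSA.
\end{proposition}

\begin{proof}
Let $y\in\tilde\Gamma$. By Lemma \ref{comm}, $\psi(y)$ commutes with
$\gamma$ precisely when $y$ commutes with $x$, that is, with $c$. If
$\psi(y)$ conjugates some nontrivial element of $\Gamma_c$ into
$\Gamma_c$, then the pure quaternion $ycy^{-1}$ lies in $\bb Q+\bb Qc$,
hence in $\bb Qc$. By Lemma \ref{comm} again, $\psi(y)\in\Gamma_c$.
\end{proof}

\section{Maximal abelian subgroups and period subgroups}\label{secper}

Fix a maximal abelian subgroup $\Gamma_0$ of $\Gamma$. By Proposition
\ref{csa} it equals $\Gamma_c$, for a quaternion $c$ as in (\ref{x})
which is unique up to sign. Put
\[
n=n(\Gamma_0)=c_1^2+c_2^2+c_3^2\,,\qquad\text{so that}\quad c^2=-n\,.
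\]
The Legendre symbol $\leg{-n}{q}$ equals $1$ when $-n$ is a nonzero
square modulo $q$.

We use the standard description of the lines of $T_q$
\cite[II.1.1]{ser}. A basis $e,f$ of $\bb Q_q^2$ defines the line with
vertices
\begin{equation}\label{line}
[\,\bb Z_q\,q^re+\bb Z_qf\,]\,,\qquad r\in\bb Z\,.
\end{equation}
Every line arises in this way, and the line and the unordered pair
$\{\bb Q_qe,\bb Q_qf\}$ determine each other. By (\ref{line}), the line
contains $[\Lambda_q]$ if and only if $e,f$ can be rescaled to a basis of
$\Lambda_q$, and an invertible matrix which is diagonal in the basis
$e,f$ translates the line. An \emph{apartment} of $\Delta$ is the product
of a line of $T_p$ and a line of $T_l$.

\begin{definition}
The group $\Gamma_0$ is a \textbf{period subgroup} if
$\Gamma_0\cong\bb Z^2$ and $\Gamma_0$ stabilizes an apartment containing
$O$.
\end{definition}

In \cite{rr} the condition is that \emph{the} apartment stabilized by
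$\Gamma_0$ contains $O$. The two formulations agree, since there is at
most one invariant apartment, as will be seen in the proof of
Proposition \ref{per}.

\begin{lemma}\label{diag}
The lattice $\Lambda_q$ has a basis of eigenvectors of $c$ if and only if
$\leg{-n}{q}=1$.
\end{lemma}

\begin{proof}
Suppose that there is such a basis. Since $c$ preserves $\Lambda_q$ and
has trace zero, its eigenvalues are $\pm\lambda$, with
$\lambda\in\bb Z_q$ and $\lambda^2=-n$. If $q$ divided $\lambda$, then
$c/q$ would preserve $\Lambda_q$, and $q$ would divide $c_1,c_2,c_3$ by
(\ref{int}). So $-n$ is a nonzero square modulo $q$.

Conversely, if $\leg{-n}{q}=1$, then Hensel's Lemma provides a unit
$\lambda\in\bb Z_q$ with $\lambda^2=-n$. The projections
$\frac12(1\pm c/\lambda)$ onto the two eigenspaces of $c$ preserve
$\Lambda_q$, and so split it into two summands of rank one.
\end{proof}

\begin{proposition}\label{per}
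A maximal abelian subgroup $\Gamma_0$ of $\Gamma$ is a period subgroup if
and only if $n=n(\Gamma_0)$ satisfies $\leg{-n}{p}=\leg{-n}{l}=1$. In
that case $\Gamma_0$ stabilizes a unique apartment $\cl A$, and acts on
it cocompactly by translations.
\end{proposition}

\begin{proof}
Suppose that $\Gamma_0$ stabilizes an apartment $\cl A$, defined by bases
$e_q,f_q$ for $q=p,l$. Take $\psi(x)\in\Gamma_0-\{1\}$ as in (\ref{x}).
Then $x$ permutes the subspaces $\bb Q_qe_q$ and $\bb Q_qf_q$. It cannot
interchange them, because its trace $2x_0$ is nonzero. Thus $e_q,f_q$ are
eigenvectors of $x$, and hence of $c$. As $c$ is not a scalar, this
determines $\cl A$. If $O\in\cl A$, then $e_q,f_q$ can be rescaled to a
basis of $\Lambda_q$, and Lemma \ref{diag} gives $\leg{-n}{q}=1$.

Conversely, suppose that both symbols equal $1$. The bases given by Lemma
\ref{diag} define an apartment $\cl A$ containing $O$. All elements of
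$\bb Q+\bb Qc$ are diagonal in these bases, so $\Gamma_0$ acts on $\cl A$
by translations. The action is free, so $\Gamma_0$ embeds in the
translation group $\bb Z^2$ of $\cl A$. It remains to show that the index
is finite, that is, that $\Gamma_0$ has finitely many orbits on the
vertices of $\cl A$.

By Proposition \ref{regular}, each vertex of $\Delta$ is $\psi(y)O$ for
some $y\in\tilde\Gamma$, unique up to a rational factor. Give this vertex
the \emph{label}
\[
y^{-1}cy=\ovl y\,c\,y/|y|^2\,,
\]
a pure quaternion of norm $n$ with coordinates in $\bb Z[1/pl]$. Two
vertices $\psi(y)O$ and $\psi(w)O$ have the same label precisely when
$wy^{-1}$ commutes with $c$, that is, when they lie in the same
$\Gamma_0$-orbit.

If $\psi(y)O\in\cl A$, then by (\ref{line}) the lattice $y\Lambda_q$ is
spanned by eigenvectors of $c$, whose eigenvalues lie in $\bb Z_q$. Hence
$y^{-1}cy\,\Lambda_q\subseteq\Lambda_q$ for $q=p,l$. By (\ref{int}), the
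label has integer coordinates. Only finitely many points of $\bb Z^3$
have norm $n$, so there are finitely many orbits.
\end{proof}

The labels locate the apartment and measure its periods.

\begin{corollary}\label{index}
Let $\Gamma_0$ be a period subgroup, with apartment $\cl A$. A vertex of
$\Delta$ lies in $\cl A$ if and only if its label has integer
coordinates. The index of $\Gamma_0$ in the translation group $\bb Z^2$
of $\cl A$ is the number of integer quaternions of the form $y^{-1}cy$,
$y\in\tilde\Gamma$. In particular, it is at most the number of
representations of $n$ as a sum of three squares.
\end{corollary}

\begin{proof}
We have seen that the vertices of $\cl A$ have integer labels. If
$y^{-1}cy$ has integer coordinates, then $c$ preserves $y\Lambda_q$, and
so do the projections $\frac12(1\pm c/\lambda)$ of Lemma \ref{diag}.
Thus $y\Lambda_q$ is spanned by eigenvectors of $c$ for $q=p,l$, and
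$\psi(y)O\in\cl A$. The index is the number of $\Gamma_0$-orbits of
vertices of $\cl A$, which is the number of their labels.
\end{proof}

\begin{example}
Take $\Gamma=\Gamma_{3,5}$ and $c=3i+j-2k$, as in \cite[Example 3.8]{rr}.
Here $n=14$, and $-14\equiv1$ modulo both $3$ and $5$, so
$\Gamma_0=\Gamma_c$ is a period subgroup. Put
\begin{gather*}
a_1=\psi(1+j+k),\qquad a_2=\psi(1+j-k),\\
b_1=\psi(1+2i),\qquad b_2=\psi(1+2j),\qquad b_3=\psi(1+2k).
\end{gather*}
The step from a vertex $gO$ to $g\psi(y)O$ changes the label $u$ to
$y^{-1}uy$. Starting at $O$, and writing labels as triples, we find
\begin{gather*}
(3,1,-2)\xrightarrow{a_1}(1,-3,2)\xrightarrow{a_2^{-1}}(-1,-3,2)
\xrightarrow{a_1}(-3,1,-2)\xrightarrow{a_1}(3,1,-2)\,,\\
(3,1,-2)\xrightarrow{b_3}(-1,-3,-2)\xrightarrow{b_2^{-1}}(-1,-3,2)\,.
\end{gather*}
By Corollary \ref{index}, both paths lie in $\cl A$. Use them as the
positive horizontal and vertical directions. The bottom row has least
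period $4$, the label at $(0,1)$ does not occur in that row, and the
labels at $(0,2)$ and $(2,0)$ agree. So the group of periods is generated
by $(4,0)$ and $(2,-2)$, and has index $8$ in $\bb Z^2$. Explicitly,
\[
\Gamma_0=\langle\,a_1a_2^{-1}a_1^2,\ a_1a_2^{-1}b_2b_3^{-1}\,\rangle
=\langle\,\psi(5+2c),\ \psi(13-2c)\,\rangle\,.
\]
The elements $a_1a_2^{-1}a_1^2$ and $b_3b_2^{-1}b_3^{-1}b_1$ listed in
\cite{rr} translate by $(4,0)$ and $(0,4)$, so they generate a subgroup
of index $2$ in $\Gamma_0$. The further period $(2,2)$ is the one marked
at the centre of the accompanying figure there.
\end{example}

\end{document}
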